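# A short proof that the Steklov spectrum determines geodesic balls in constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yun proved that a geodesic ball in a three-dimensional space form, no larger than a hemisphere in the spherical case, is determined by its Steklov spectrum among compact manifolds of the same constant curvature. Their proof rests on a long computation of two Guillemin–Wodzicki residues. We prove the full theorem in four short steps, computing no new spectral invariant. The proof builds on Speciel's treatment of Euclidean domains. It also extends the theorem to all dimensions $n\ge3$ and to spectra that agree only asymptotically.

## 1. Introduction

Let $(\Omega,g)$ be a compact connected Riemannian manifold with nonempty smooth boundary $\Sigma$ and outward unit normal $\nu$. We do not assume that $\Omega$ is orientable or that $\Sigma$ is connected. The Dirichlet-to-Neumann operator $\Lambda$ sends a function on $\Sigma$ to the outward normal derivative of its harmonic extension. Its eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ form the Steklov spectrum of $\Omega$.

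Let $\mathbb M_\kappa$ be the complete simply connected space of constant curvature $\kappa\in\mathbb R$, of the same dimension as $\Omega$. Let $B\subset\mathbb M_\kappa$ be a closed geodesic ball of radius $\rho>0$, with $\sqrt\kappa\,\rho<\pi$ if $\kappa>0$.

**Theorem 1** (Wang–Yun [WY, Theorem 1.1 and Corollary 1.2]). *Suppose that $\Omega$ is three-dimensional, has constant sectional curvature $\kappa$, and has the same Steklov spectrum as $B$. Assume one of the following:*

*(a) $\kappa\le0$, or $\kappa>0$ and $2\sqrt\kappa\,\rho\le\pi$;*

*(b) $\Omega$ is a domain in $\mathbb M_\kappa$.*

*Then $\Omega$ is isometric to $B$.*

### Previous results

Polterovich and Sher [PS] computed the first three Steklov heat invariants and proved the theorem for domains in $\mathbb R^3$ with connected boundary. Following Zelditch [Z], they controlled the topology of the boundary by showing that its geodesic flow is periodic.

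Speciel [S] treated all smooth bounded domains in $\mathbb R^n$, $n\geq3$, assuming only that the spectra agree asymptotically. In dimension three he obtained periodicity directly from Egorov's theorem. The link between eigenvalue clustering and periodic flow goes back to Duistermaat–Guillemin [DG] and Helton [H]. Speciel's proof uses three Euclidean facts: the eigenvalues of the ball form an arithmetic progression, the boundary is orientable, and a bounded domain is determined by its boundary.

To my knowledge, the only previous proof for $\kappa\ne0$, or for abstract manifolds, is that of [WY]. In addition to the invariants of [PS], it uses the residues of $\Lambda$ and $\Lambda^2$. Their densities, with 8 and 22 terms, are found from the full symbol of $\Lambda$, invariant theory and several model computations. The proof then excludes the boundary $\mathbb{RP}^2\sqcup\mathbb{RP}^2$ separately, by analysing involutions of spherical space forms and comparing eigenvalue multiplicities.

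### What is new

We prove Theorem 1 without the residues and without that case analysis. Instead we follow the strategy of [PS] and [S], and replace each of the three Euclidean facts.

* By symmetry alone, the Dirichlet-to-Neumann operator of $B$ is that of a Euclidean ball, plus a constant, plus a compact operator. This is enough for Speciel's Egorov argument.
* The known invariants combine into the single identity (2) below, so we only need $\chi(\Sigma)\ge2$. Periodicity and parity give this without orientability.
* We cap off the boundary of the *universal cover* of $\Omega$. This settles connectedness of $\Sigma$, orientability and the interior geometry at once. Capping off $\Omega$ itself is a known device, used for example in [MW] and [WY].

Section 3 is the entire proof, and it assumes no result of [WY] or [S]. Section 4 proves an extension that appears to be new outside the class of Euclidean domains. We do not reprove the residue formulas of [WY] or their application to spherical shells.

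## 2. Notation and quoted results

Let $h(X,Y)=\langle\nabla_X\nu,Y\rangle$ be the second fundamental form of $\Sigma$. Write $k_1,k_2$ for its eigenvalues, $H=(k_1+k_2)/2$ for the mean curvature, $K=\kappa+k_1k_2$ for the Gauss curvature, and $|\Sigma|$ for the area.

Let $\operatorname{sn}$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. In polar coordinates the metric of $\mathbb M_\kappa$ is $dr^2+\operatorname{sn}^2(r)\,g_{\mathbb S^2}$. Put
$$s=\operatorname{sn}(\rho),\qquad H_0=\operatorname{sn}'(\rho)/s .$$
Then $\partial B$ is a round sphere of radius $s$ with $h=H_0g$, and $\kappa+H_0^2=s^{-2}$.

Besides textbook geometry and topology, we use three published results.

**(A)** [T, Chapter 7] The operator $\Lambda$ is a self-adjoint classical pseudodifferential operator of order one with principal symbol $|\xi|$. A classical operator of order zero on a closed manifold is compact on $L^2$ if and only if its principal symbol vanishes.

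**(B)** (Egorov's theorem [T, Chapter 7, §8]) If $A$ is a classical operator of order zero on $\Sigma$ with principal symbol $a$, then $e^{it\Lambda}Ae^{-it\Lambda}$ is one too. Its principal symbol is $a\circ\Phi_t$, where $\Phi_t$ is the geodesic flow on the unit cotangent bundle of $\Sigma$.

**(C)** [PS, Theorem 1.5; Theorem 1.4.1 of the arXiv version] If $\Omega$ is three-dimensional with constant curvature $\kappa$, then as $t\to0^+$,
$$\sum_j e^{-t\sigma_j}=\frac{|\Sigma|}{2\pi t^2}+\frac1{4\pi t}\int_\Sigma H+\frac1{16\pi}\int_\Sigma\Big(H^2+\frac K3+3\kappa\Big)+o(1).$$

Formula (C) is also an input to the proof in [WY].

## 3. Proof of Theorem 1

### Step 1. An integral identity

Compare (C) for $\Omega$ and for $B$, using the Gauss–Bonnet formula $\int_\Sigma K=2\pi\chi(\Sigma)$. This gives
$$|\Sigma|=|\partial B|,\qquad \int_\Sigma H=\int_{\partial B}H,\qquad \int_\Sigma H^2-\int_{\partial B}H^2=\frac{2\pi}3\big(2-\chi(\Sigma)\big).\tag{1}$$
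Pointwise,
$$|h-H_0g|^2=(k_1-H_0)^2+(k_2-H_0)^2=4H^2-2K-4H_0H+2(\kappa+H_0^2).$$
Integrate this over $\Sigma$ and subtract the same integral over $\partial B$, which is zero. By (1), only the first two terms contribute. They give $\frac{8\pi}3(2-\chi(\Sigma))$ and $4\pi(2-\chi(\Sigma))$ respectively. Hence
$$\int_\Sigma|h-H_0g|^2=\frac{20\pi}3\big(2-\chi(\Sigma)\big).\tag{2}$$

### Step 2. Every unit-speed geodesic of $\Sigma$ returns to its starting point at time $T=2\pi s$

Let $\Lambda_B$ and $\Lambda_0$ be the Dirichlet-to-Neumann operators of $B$ and of the Euclidean ball of radius $s$. Both act on the round sphere of radius $s$. By separation of variables, they act on spherical harmonics of degree $\ell$ as scalars, namely some $\mu_\ell$ and $\ell/s$ respectively.

By (A), the difference $\Lambda_B-\Lambda_0$ has order zero. It commutes with rotations, which act transitively on the unit cotangent bundle of the sphere. Its principal symbol is therefore a constant $b$. So $\Lambda_B-\Lambda_0-b$ is compact, that is,
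$$\mu_\ell=\ell/s+b+o(1)\qquad(\ell\to\infty).$$
Since $\Omega$ and $B$ are isospectral, $e^{iT\sigma_j}\to e^{iTb}$. Thus
$$U:=e^{iT\Lambda}=e^{iTb}I+R,\qquad R\text{ compact on }L^2(\Sigma).$$

We now argue as in [S]. Regard $f\in C^\infty(\Sigma)$ as a multiplication operator. Then $UfU^{-1}-f=(Rf-fR)U^{-1}$ is compact, so its principal symbol vanishes. By (B), this says that $f(\gamma(T))=f(\gamma(0))$ for every unit-speed geodesic $\gamma$ of $\Sigma$. Since $f$ is arbitrary, $\gamma(T)=\gamma(0)$.

### Step 3. The boundary satisfies $h=H_0g$

Let $Y$ be the universal cover of a component of $\Sigma$, and let $p\in Y$. By Step 2, the continuous map $v\mapsto\exp_p(Tv)$ sends the unit circle of $T_pY$ into the fibre containing $p$. The fibre is discrete, so the map is constant. In particular,
$$\exp_p(Tv)=\exp_p(-Tv)\quad\text{for all }p\text{ and all unit vectors }v.$$
So no geodesic segment of length $2T$ in $Y$ is minimizing. By the Hopf–Rinow theorem $Y$ is compact, and hence is a two-sphere.

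Every component of $\Sigma$ therefore has positive Euler characteristic. Moreover $\chi(\Sigma)$ is even: the double of $\Omega$ is a closed three-manifold, so its Euler characteristic $2\chi(\Omega)-\chi(\Sigma)$ vanishes. Thus $\chi(\Sigma)\ge2$, and (2) forces
$$h=H_0g,\qquad K=s^{-2}\qquad\text{on all of }\Sigma.$$

### Step 4. The interior

Let $S$ be a surface in a three-manifold of constant curvature $\kappa$, with unit normal $\nu$ and $h=H_0g$. Put $F_t(x)=\exp_x(-t\nu)$ wherever this is defined. For $X\in T_xS$, the Jacobi field $J(t)=dF_t(X)$ satisfies $J''+\kappa J=0$, $J(0)=X$ and $J'(0)=-H_0X$. Hence
$$dF_t(X)=\frac{\operatorname{sn}(\rho-t)}{s}\,X_t,\tag{3}$$
where $X_t$ is the parallel translate of $X$. This has the following consequence.

> $(*)$ If $S$ is a closed connected surface in $\mathbb M_\kappa$ with $h=H_0g$, then $S$ bounds a geodesic ball of radius $\rho$, and $\nu$ points out of that ball.

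Indeed, $dF_\rho=0$, so $F_\rho(S)$ is a single point $o$. Thus $S$ lies in the geodesic sphere of radius $\rho$ about $o$, with $-\nu$ pointing towards $o$. Being a closed surface, $S$ is the whole sphere.

**Case (b).** By $(*)$, each component of $\Sigma$ is a geodesic sphere of radius $\rho$. Since $|\Sigma|=|\partial B|$, there is only one. The direction of $\nu$ shows that $\Omega$ is the corresponding ball.

**Case (a).** Let $\widetilde\Omega$ be the universal cover of $\Omega$, with boundary components $S_i$, possibly infinitely many. Each $S_i$ is complete, has curvature $s^{-2}$, and is orientable because $\widetilde\Omega$ is. So each $S_i$ is a round sphere of radius $s$.

Lift to $\widetilde\Omega$ a normal collar of $\Sigma$ of small width $\varepsilon<\rho$. By (3), with $r=\rho-t$, the metric on the collar of each $S_i$ is
$$dr^2+\operatorname{sn}^2(r)\,g_{\mathbb S^2},\qquad \rho-\varepsilon<r\le\rho .$$
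Attach to each $S_i$ a copy $E_i$ of the exterior region $\{r\ge\rho\}\subset\mathbb M_\kappa$. The result is a smooth manifold $N$ of constant curvature $\kappa$, without boundary, in which the closed sets $E_i$ are pairwise disjoint. It has two further properties.

* *$N$ is simply connected.* This follows from van Kampen's theorem, since $\widetilde\Omega$ and the $E_i$ are simply connected and the $S_i$ are connected.
* *$N$ is complete.* It suffices to show that from every point, all unit-speed geodesics exist for time $\varepsilon/2$. For a point of $\widetilde\Omega$ at distance more than $\varepsilon/2$ from the boundary, this follows by lifting geodesics from the compact manifold $\Omega$. Every other point has $r\ge\rho-\varepsilon/2$ in an isometric copy of $\{r>\rho-\varepsilon\}\subset\mathbb M_\kappa$, and its geodesics cannot leave that copy within time $\varepsilon/2$.

By the Killing–Hopf theorem we may identify $N$ with $\mathbb M_\kappa$. The interior of $E_i$ is the component of $N\setminus S_i$ into which $\nu$ points. So $(*)$ gives points $o_i$ with
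$$E_i=\{x\in\mathbb M_\kappa: d(x,o_i)\ge\rho\}.$$
Under assumption (a), any two sets of this form meet. For $\kappa\le0$ their complements are bounded, and for $\kappa>0$ each contains a closed hemisphere. Since the $E_i$ are disjoint, there is only one of them. Thus $\widetilde\Omega$ is a geodesic ball of radius $\rho$.

Finally, the covering $\widetilde\Omega\to\Omega$ has degree $|\partial B|/|\Sigma|=1$. So $\Omega$ is isometric to $B$. $\qquad\blacksquare$

## 4. Higher dimensions and asymptotic spectra

For Euclidean domains, the next statement is due to Speciel [S]. The comparison of heat traces and the positivity observation for $n\ge4$ below follow his argument.

**Theorem 2.** *Let $\Omega$ have dimension $n\ge3$ and constant curvature $\kappa$, and assume (a) or (b). If*
$$\sigma_j(\Omega)-\sigma_j(B)=o\big(j^{-1/(n-1)}\big)\qquad(j\to\infty),$$
*then $\Omega$ is isometric to $B$.*

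*Proof.* By Weyl's law, both spectra are bounded below by $cj^{1/(n-1)}$ for some $c>0$. So the two heat traces differ by at most
$$t\sum_{j\ge1}|\sigma_j(\Omega)-\sigma_j(B)|\,e^{-ctj^{1/(n-1)}}=o(t^{3-n}).$$
The last estimate uses $\sum_{j\geq1} j^{-1/(n-1)}e^{-ctj^{1/(n-1)}}=O(t^{2-n})$. Hence the coefficients $a_0,a_1,a_2$ of $t^{1-n},t^{2-n},t^{3-n}$ in the two heat traces agree.

For $n=3$, Section 3 now applies unchanged, because Step 2 needs only $\sigma_j(\Omega)-\sigma_j(B)\to0$.

Let $n\ge4$ and $H=\operatorname{tr}h/(n-1)$. By the theorem of [PS] quoted in (C), in its $n$-dimensional form, $a_0$ and $a_1$ are universal positive multiples of $|\Sigma|$ and $\int_\Sigma H$. By the same theorem and the Gauss equation, $a_2$ is a universal multiple of $\kappa|\Sigma|$ plus a universal positive multiple of
$$\int_\Sigma\big(\alpha_nH^2+\beta_n|h-Hg|^2\big),$$
where
$$\alpha_n=(n-2)(3n^2-13n+16)>0,\qquad \beta_n=\frac{4(n^2-3n-1)}{n^2-1}>0 .$$
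Comparison with $B$ gives
$$\int_\Sigma\big(\alpha_n(H-H_0)^2+\beta_n|h-Hg|^2\big)=0,$$
so $h=H_0g$.

Step 4 used the dimension only to show that each $S_i$ is a round sphere of radius $s$. In general, since $\widetilde\Omega$ is simply connected, it admits a locally isometric developing map to $\mathbb M_\kappa$. By (3), as in the proof of $(*)$, this map sends $S_i$ into a geodesic sphere of radius $\rho$. It is a covering of that sphere because $S_i$ is complete, and hence an isometry because the sphere is simply connected. The rest of Step 4 is unchanged. $\qquad\blacksquare$

**Remark.** The radius bound in (a) is sharp for Theorem 2. Take $\kappa=1$ and $\rho>\pi/2$, and remove an open ball of radius $\pi-\rho$ from $\mathbb{RP}^n$. The resulting manifold is not a ball, but it has the same boundary collar as $B$. Its Steklov eigenvalues therefore differ from those of $B$ by $O(j^{-\infty})$ [GPPS, §2]. We do not address whether the bound can be dropped when the spectra agree exactly.
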